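\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\def\S{\mathcal S}
\def\M{\mathcal M}
\def\AM{\mathcal{AM}}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\U{\mathbf U}
\def\V{\mathbf V}
\def\W{\mathbf W}
\def\x{\mathbf x}
\def\tle{\trianglelefteq}
\def\fin{\leq_{\mathrm{fin}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Ramsey theorem for trees with successor operation without duplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ramsey theorem of Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril and Zucker for trees with a successor operation assumes that every level can be duplicated. We prove it when the duplicate is merely a product, in a free group, of available extensions and their inverses. For trees of words and monoids admitting dummy levels, our hypothesis is necessary as well as sufficient, and it is equivalent to a system of linear equations over the integers on each level. For such monoids over a finite alphabet, the only obstructions are colourings that count letters modulo an integer.

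As applications we obtain theorems of Carlson--Simpson and Milliken type in which no variable is ever repeated. We also show that the Ellentuck theorem for shape-preserving functions is false as originally stated, and we prove two corrected forms of it.
\end{abstract}
\maketitle

\section{Introduction}
Ramsey theorems for words and trees usually allow a variable to be repeated. This is so for the lines of Hales and Jewett~\cite{HJ} and for the parameter words of Graham and Rothschild~\cite{GR} and of Carlson and Simpson~\cite{CS}. The strong subtrees of Milliken~\cite{Mil} are likewise free to copy an earlier branching direction. Some repetition appears unavoidable: if the variable occurs once and is followed by constants, then counting one letter modulo $2$ destroys every line.

Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril and Zucker~\cite{B} made repetition an axiom. Their theorem applies to any closed monoid of tree embeddings that admits decompositions and is closed for \emph{duplication}. It unifies the results above for regularly branching trees and has applications to big Ramsey degrees.

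We show that duplication can be replaced by an algebraic condition. For a first example, take the alphabet $\{0,1,2\}$ and let $\pi_s$ fix $s$ and send the other letters to $0$. In the free group on the three letters,
\begin{equation}\label{eq:example}
x=\pi_1(x)\cdot 0^{-1}\cdot\pi_2(x)\qquad\text{for }x\in\{0,1,2\}.
\end{equation}
By our main result, this identity implies the Carlson--Simpson theorem for words in which each variable $x$ occurs once and afterwards appears only as $\pi_1(x)$ or $\pi_2(x)$. For a large class of monoids we prove that such identities are also necessary, and that it is enough to find them in the free \emph{abelian} group.

Our pigeonhole argument develops the minimal idempotent proofs of the Hales--Jewett theorem~\cite{FK,BBH}. The step from lines to infinite subtrees is combinatorial forcing in the manner of~\cite{CS,Kar,B}. Solecki~\cite{Sol} and Agostini and Colla~\cite{AC} study which finite monoids acting on letters give Ramsey theorems for block sequences; there the identity map is always available. Products in free groups, ultrafilters and a linear criterion are also combined in the recent classification of Euclidean Ramsey sets~\cite{OAI}, although we use no result of that paper. The colouring that proves necessity is of the classical kind used in~\cite{EG}.

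\subsection{Trees with a successor operation}
We work in the setting of~\cite{B}, whose statements we number as in the arXiv version of November 2023. Let $(T,\preceq)$ be a tree whose levels $T(n)$, $n\in\omega$, are finite and non-empty. We write $\ell(x)$ for the level of $x$ and $x|_i$ for its predecessor on level $i$.

A \emph{successor operation} is an injective partial function $\S\colon T\times T^{<\omega}\times\Sigma\to T$ with two properties. The values $\S(x,\bar p,c)$ are exactly the immediate successors of $x$, and the entries of $\bar p$, called \emph{parameters}, have levels below $\ell(x)$. We call $(\bar p,c)$ the \emph{label} of $\S(x,\bar p,c)$. A \emph{tree of words} is a finitely branching subtree of $\Sigma^{<\omega}$, closed under initial segments, in which $\S$ appends the character $c$ and has no parameters. Here $\Sigma$ may be infinite.

An injection $F\colon T\to T$ is \emph{shape-preserving} if it maps each level $T(n)$ into a level $T(\tilde F(n))$, satisfies $x\preceq F(x)$ for $x\in T(0)$, and satisfies
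\[\S(F(x),F(\bar p),c)\preceq F(\S(x,\bar p,c))\]
whenever $\S(x,\bar p,c)$ is defined. It \emph{skips} the levels outside the range of $\tilde F$. We write composition as juxtaposition. The axioms of~\cite{B} for a set $\M$ of shape-preserving functions are the following.
\begin{enumerate}[label=(M\arabic*)]
\item $\M$ is a monoid and is closed under pointwise limits.
\item If $F\in\M$ skips the level $\tilde F(n)-1\geq0$, then $F$ agrees on $T({\leq}n)$ with some $F_2F_1$, where $F_1,F_2\in\M$ and $F_2$ skips only that level.
\item For all $i<m$, some $F^i_m\in\M$ skips only level $m$ and sends each $x\in T(m)$ to the immediate successor of $x$ that has the label of $x|_{i+1}$.
\end{enumerate}
We call $\M$ \emph{admissible} if it satisfies (M1) and (M2).

\subsection{Ramsey theorem for shape-preserving functions}
Fix an admissible $\M$. Let $\M^n$ consist of the members of $\M$ that are the identity on $T({<}n)$. Let $\AM^n_k$ consist of their restrictions to $T({<}n+k)$, and put $\AM=\bigcup_k\AM^0_k$. For $n\leq m$ put
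\[H_n(m)=\{g\in\M: g\text{ skips exactly the levels }n,\dots,m-1\},\qquad H_n=\bigcup_{m\geq n}H_n(m),\qquad E_n=H_n(n+1).\]
A \emph{letter} on level $n$ is a function from $T(n)$ to labels. For $n\leq i<m$, the \emph{$i$-th letter} of $g\in H_n(m)$ sends $x$ to the label of $g(x)|_{i+1}$. These letters form the \emph{word} of $g$, which determines $g$. We identify each member of $E_n$ with its only letter.

\begin{definition}[Templates and columns]
A \emph{template} on level $n$ is a pair $(w,v)$ with $w\in H_n(m)$ and $v\in H_{m+1}$ for some $m$. Its \emph{line} is $\{w\}\cup\{vwa:a\in E_n\}$. For each level $i$ skipped by $v$, the map sending $a\in E_n$ to the $i$-th letter of $vwa$ is a \emph{column} of the template.
\end{definition}
The word of $vwa$ is thus the word of $w$, followed by $a$, followed by the values of the columns at $a$. Let $\F(A)$ denote the free group on $A$, and let $\iota$ denote the map $a\mapsto a$ on $E_n$.

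\begin{definition}[Weak duplication]
The monoid $\M$ has \emph{weak duplication} if for every $n$ there are a template $(w,v)$ with $w\in H_n(m)$ and a finite set of letters $A\supseteq E_n$ such that:
\begin{enumerate}[label=(W\arabic*)]
\item For every $b\in A$ there are $e_b\in E_m$ and $e'_b\in E_{m+1}$ such that $b$ is the last letter of $e_bw$ and of $e'_bwa$ for all $a\in E_n$.
\item The columns take values in $A$. Together with the constant maps, they generate a subgroup of $\F(A)^{E_n}$ that contains $\iota$.
\end{enumerate}
\end{definition}
Axiom (M3) implies weak duplication. Take $A=E_n$ and let $w$ be the product of all members of $E_n$. If $b$ is the $i$-th letter of $w$, take $e_b=F^i_m$ and $e'_b=F^i_{m+1}$. For $v=F^m_{m+1}$, the only column is $\iota$ itself.

For $F\in\M$ and $f\in\AM$, let $[f,F]$ be the set of members of $F\M$ that extend $f$. These sets generate the \emph{Ellentuck topology}. A set $\mathcal X\subseteq\M$ is \emph{Ramsey} if, whenever $F\in\M$ and $g\in\AM$ has range in $T({<}m)$, there is $G\in\M^m$ such that $[Fg,FG]$ is contained in $\mathcal X$ or disjoint from it. Here $m$ is taken least possible. The set is \emph{Ramsey null} if the second alternative can always be achieved. The \emph{Souslin-measurable} sets form the least field that contains the open sets of the topology of pointwise convergence and is closed under the Souslin operation. They include all analytic sets.

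\begin{theorem}\label{thm:main}
Every admissible monoid $\M$ with weak duplication has the following properties.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item For all $n,k$ and every finite colouring of $\AM^n_k$, there is $F\in\M^n$ such that $\{Fg:g\in\AM^n_k\}$ is monochromatic.
\item Every Souslin-measurable subset of $\M$ is Ramsey.
\end{enumerate}
\end{theorem}
Under (M3), statement (R1) is~\cite[Theorem 1.6]{B}. Theorem 1.11 of~\cite{B} asserts (R2) for all sets with the Baire property in the Ellentuck topology. That assertion needs a further hypothesis. (See~\cite{TU} for other spaces of trees in which amalgamation is the difficulty.)

\begin{prop}\label{prop:ellentuck}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a monoid on the binary tree that satisfies \textup{(M1)--(M3)} and has an Ellentuck-open subset that is not Ramsey.
\item Suppose that an admissible $\M$ satisfies \textup{(R2)} and
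\begin{equation}\tag{A}
\M^mG\subseteq G\M\quad\text{whenever $G\in\M$ skips no level ${\geq}\,m$.}
\end{equation}
Then, in the Ellentuck topology, every set with the Baire property is Ramsey and every meager set is Ramsey null.
\end{enumerate}
\end{prop}

\subsection{Ramsey theorem for fat subtrees}
A \emph{fat subtree} is a sequence $\U=(u_i)$ of \emph{blocks} $u_i\in H_{c_i}(c_{i+1}-1)$ with $c_0=0$. The numbers $c_i$ are its \emph{cuts}. A node $y$ \emph{follows} the block $u_i$ if $y|_{c_{i+1}}\in u_i[T(c_i+1)]$.

We write $\V\leq\U$ if every cut of $\V$ is a cut of $\U$ and, for each block $v$ of $\V$ with cuts $d<d'$, all nodes of $v[T(d+1)]$ follow all blocks of $\U$ between $d$ and $d'$. This is the order of~\cite[Definition 1.15]{B}, with the lifts used there written out. For a finite fat subtree $\x$, let $[\x,\U]$ be the set of infinite $\V\leq\U$ that begin with $\x$. The following theorem extends~\cite[Theorem 1.17]{B}; the notion of a topological Ramsey space is recalled in Theorem~\ref{thm:tod}.

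\begin{theorem}\label{thm:fat}
If $\M$ is admissible and has weak duplication, then
\begin{enumerate}[label=\textup{(R3)}]
\item the infinite fat subtrees form a topological Ramsey space.
\end{enumerate}
\end{theorem}
Both theorems go through a single pigeonhole principle:
\begin{enumerate}[label=(PH)]
\item For every $n$, every finite colouring of $H_n$ has a monochromatic line.
\end{enumerate}
\begin{theorem}\label{thm:equiv}
For every admissible monoid, \textup{(PH)}, \textup{(R1)}, \textup{(R2)} and \textup{(R3)} are equivalent.
\end{theorem}
We call an admissible monoid with these properties a \emph{Ramsey monoid}.

\subsection{An exact criterion for trees of words}
Let $T$ be a tree of words. For $e\in E_n$, write $\hat e\colon T(n)\to\Sigma$ for its letter. We say that $\M$ \emph{admits dummy levels} if for all $i\leq n$, $d\geq1$ and $e\in E_n$ there is $e'\in E_{n+d}$ such that
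\[\hat e'(xzy)=\hat e(xy)\qquad\text{whenever }xy\in T(n),\ xzy\in T,\ |x|=i,\ |z|=d.\]
Informally, a rule for extending words remains available when it is told to ignore some positions. The monoids that yield the theorems of Milliken, Carlson--Simpson and Graham--Rothschild in~\cite{B} have this property. We write $[b]$ for the generator corresponding to $b$ in a free abelian group.

\begin{theorem}\label{thm:exact}
Let $\M$ be an admissible monoid on a tree of words, and suppose that it admits dummy levels. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\M$ is a Ramsey monoid.
\item $\M$ has weak duplication.
\item For every $n$ there are columns $\phi_1,\dots,\phi_q$ of templates on level $n$ and integers $k_1,\dots,k_q$ such that $\sum_l k_l[\phi_l(a)]=[a]$ for all $a\in E_n$.
\end{enumerate}
If $\Sigma$ is finite, these are also equivalent to the following.
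\begin{enumerate}[label=\textup{(4)}]
\item For all $n$ and $q\geq 2$, the colouring of $H_n$ that counts every letter modulo $q$ has a monochromatic line.
\end{enumerate}
\end{theorem}
Without dummy levels, both implications (3)$\Rightarrow$(1) and (1)$\Rightarrow$(2) fail; see Section~\ref{sec:sharp}. We do not obtain an algebraic characterization of all Ramsey monoids. Outside the class covered by Theorem~\ref{thm:exact}, our only exact criterion is (PH).

\medskip
Section~\ref{sec:basic} collects the basic operations on words and fat subtrees. Section~\ref{sec:fat} proves Theorem~\ref{thm:fat}. Section~\ref{sec:shape} proves Theorems~\ref{thm:main} and~\ref{thm:equiv} and Proposition~\ref{prop:ellentuck}. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}, and Section~\ref{sec:app} contains applications.

\section{Shape-preserving functions and fat subtrees}\label{sec:basic}
Throughout this section $\M$ is admissible.

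\subsection{Words and templates}
Two facts follow from the definition of a shape-preserving function. First, by induction on levels, if $F$ skips no level below $n$, then $F$ is the identity on $T({<}n)$ and $x\preceq F(x)$ for $x\in T(n)$. Second, if $\tilde F(n+1)=\tilde F(n)+1$, then
\[F(\S(x,\bar p,c))=\S(F(x),F(\bar p),c)\qquad\text{for }x\in T(n).\]
In particular, a function that skips no level above $\tilde F(n)$ is determined by its restriction to $T({\leq}n)$, and each $H_n(m)$ is finite. Part (i) of the next lemma is essentially~\cite[Proposition 2.2]{B}. We put $\tilde F(-1)=-1$.

\begin{lemma}\label{lem:shift}
Let $F\in\M$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\tilde F(n-1)<m\leq\tilde F(n)$, then $F=uF'$ on $T({\leq}n)$ for some $u\in H_m(\tilde F(n))$ and $F'\in\M$. Moreover, $F'=F$ on $T({<}n)$ and $F'(x)=F(x)|_m$ for $x\in T(n)$.
\item \textup{(Shifting)} If $F$ skips no level above $\tilde F(n)$ and $z\in H_n$, then $Fz=z^*F$ for some $z^*\in H_{\tilde F(n)}$. The functions $z$ and $z^*$ skip equally many levels.
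\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply (M2) $\tilde F(n)-m$ times. The last sentence of (i) holds because $u$ fixes $T({<}m)$ and $y\preceq u(y)$ for $y\in T(m)$.

For (ii), apply (i) to $Fz$ with $m=\tilde F(n)$. Since $F(x)\preceq Fz(x)$ for $x\in T(n)$, the resulting $F'$ equals $F$ on $T({\leq}n)$. Hence $Fz$ and $uF$ agree on $T({\leq}n)$. Neither skips a level above the image of level $n$, so they are equal.
\end{proof}

By (i), every member of $\M^n$ agrees on $T({\leq}n)$ with a unique member of $H_n$. Also, every $g\in H_n(m)$ factors as $e_{m-1}\cdots e_n$ with $e_i\in E_i$. The \emph{truncation} $g|_i=e_{i-1}\cdots e_n$ sends $x\in T(n)$ to $g(x)|_i$. We use two rules repeatedly.

\emph{Insertion.} Let $g\in H_n(m)$ and $z\in H_i$ with $n\leq i\leq m$. Then $zg\in H_n$. Its word begins with the word of $z(g|_i)$, which extends that of $g|_i$. It continues with the remaining letters of $g$, with $z$ applied to their parameters. This follows from the two facts above. In particular, $H_n$ is a monoid, and on a tree of words its operation is concatenation.

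\emph{Postponement.} Let $g=e_{m-1}\cdots e_n$ as above, and let $n\leq i<m$. Put $z=e_{m-1}\cdots e_i$ and shift to get $ze_i=e^*z$ with $e^*\in E_m$. Then $e^*g=ze_i(g|_i)$. Since $z$ fixes $T({<}i)$, the last letter of $e^*g$ is the $i$-th letter of $g$. Note that $e^*$ depends only on $e_i,\dots,e_{m-1}$.

\begin{lemma}\label{lem:templates}
Let $(w,v)$ be a template with $w\in H_n(m)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $v'\in H_{m+1}$, the columns of $(w,vv')$ are those of $(w,v)$, followed by those of $(w,v')$ with $v$ applied to their parameters.
\item For $z\in H_i$ with $n\leq i\leq m$, some template $(zw,v^*)$ has the columns of $(w,v)$, with $z$ applied to their parameters.
\item For every column $\phi$ of $(w,v)$, some template $(w,ev)$ has the columns of $(w,v)$ followed by $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is insertion of $v$ into $v'wa$. For (ii), shift to get $zv=v^*z$, so that $v^*(zw)a=z(vwa)$, and use insertion. Part (iii) is postponement in $vwa$, where $e^*$ does not depend on $a$.
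\end{proof}

\subsection{Tails}
A \emph{tail from $c$} is defined like an infinite fat subtree $\U=(u_i)$, except that $c_0=c$. For a cut $d$, let $\U_d$ be the part of $\U$ that starts at $d$. A \emph{path} through $\U$ to $c_l$ is a product
\[p=(u_{l-1}e_{l-1})\cdots(u_0e_0)\in H_c(c_l),\qquad e_i\in E_{c_i}.\]
Let $C(\U)$ be the set of all $g=u_lp$, where $l\in\omega$ and $p$ is a path to $c_l$. For such $g$ put $\U/g=\U_{c_{l+1}}$. If $a\in E_c$, then $ga=u_la^*p$ by shifting, so $ga$ is a path to $c_{l+1}$.

For two tails from $c$, write $\V\tle\U$ if every cut $d$ of $\V$ is a cut of $\U$ and the block of $\V$ starting at $d$ lies in $C(\U_d)$. By the previous remark, paths through $\V$ are then paths through $\U$, and $C(\V)\subseteq C(\U)$. Thus $\tle$ is transitive.

Moreover, $\V\tle\U$ implies $\V\leq\U$. Indeed, let $g=u_lp$ and $y\in T(c+1)$. Then $g(y)\in u_l[T(c_l+1)]$, and for $k<l$ the node $g(y)$ lies above $(u_ke_k)\cdots(u_0e_0)(y|_c)\in u_k[T(c_k+1)]$.

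Put $\Pi_l=u_{l-1}\cdots u_0$. This function sends level $c+l$ to level $c_l$ and skips no higher level. For $e\in E_{c+l-1}$, shifting gives $\Pi_le=u_{l-1}e^*\Pi_{l-1}$. By induction,
\begin{equation}\label{eq:path}
\Pi_lg\text{ is a path to $c_l$ for every }g\in H_c(c+l).
\end{equation}
For such $g$ we put $\U*g=\Pi_{l+1}g\in C(\U)$. Finally, let $F_\U=\lim_l\Pi_l\in\M^c$.

\begin{lemma}\label{lem:tails}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $F\in\M^c$ equals $F_\U$ for some tail $\U$ from $c$. Any initial blocks $u_0,\dots,u_{l-1}$ for which $\Pi_l$ agrees with $F$ on $T({<}c+l)$ may be prescribed.
\item For all tails $\V$ and $\mathbf Z$ from $c$ there is $\W\tle\V$ with $F_\W=F_\V F_{\mathbf Z}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given $u_0,\dots,u_{l-1}$, apply Lemma~\ref{lem:shift}(i) with $n=c+l$ and $m=c_l$. The resulting $F'$ agrees with $\Pi_l$ on $T({<}n)$. It also agrees with $\Pi_l$ on $T(n)$, since both send level $n$ to $c_l=\tilde F(n-1)+1$. Take $u_l=u$ and continue.

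(ii) Let $z_0\in H_c(c+l)$ be the first block of $\mathbf Z$, and put $w_0=\V*z_0=\Pi_{l+1}z_0$, where $\Pi_{l+1}$ is formed from $\V$. Shifting the other blocks of $\mathbf Z$ through $\Pi_{l+1}$ gives a tail $\mathbf Z^*$ from the first cut of $\V/w_0$ such that
\[F_\V F_{\mathbf Z}=F_{\V/w_0}F_{\mathbf Z^*}\,w_0.\]
Repeat with $\V/w_0$ and $\mathbf Z^*$ to obtain $w_1,w_2,\dots$, and let $\W=(w_i)$.
\end{proof}

\section{Proof of the Ramsey theorem for fat subtrees}\label{sec:fat}
\subsection{Pigeonhole from weak duplication}
We use the following facts from~\cite[Chapters 1, 2 and 4]{HS}. For the free monoid $A^*$, the space $\beta A^*$ of ultrafilters is a compact right topological semigroup, where $C\in pq$ if and only if $\{\sigma:\{\tau:\sigma\tau\in C\}\in q\}\in p$. In a finite power of $\beta A^*$, the closure of a semigroup of tuples of words is a semigroup. Order idempotents by $e\leq r$ if $er=re=e$. In a compact right topological semigroup $S$, idempotents exist and each lies above a minimal one. If $r$ is minimal, then $rSr$ is a group.

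\begin{prop}\label{prop:pigeon}
Weak duplication implies \textup{(PH)}.
\end{prop}
\begin{proof}
Fix $n$ and put $E=E_n$. We may assume $E\neq\emptyset$. Take $w$, $v$ and $A$ from the definition of weak duplication. Let $N\subseteq A^E$ consist of the columns of $(w,v)$ and the constant maps. A word $\nu\in N^*$ can be evaluated at $a\in E$ to give $\nu(a)\in A^*$. Let $\nu_0\in N^*$ list the columns of $(w,v)$ in order.

By (W1), the letters in $A$ have all their parameters in $T({<}m)$, so members of $\M^m$ do not change them. For $\sigma=b_1\cdots b_k\in A^*$, put $\langle\sigma\rangle=e_{b_1}\cdots e_{b_k}w$. Its word is that of $w$ followed by $\sigma$. For all $\sigma,\tau\in A^*$ and $\nu\in N^*$, the set
\begin{equation}\label{eq:line}
\{\langle\sigma\rangle\}\cup\{\langle\sigma\,a\,\tau\,\nu_0(a)\,\nu(a)\rangle:a\in E\}
\end{equation}
is a line. To see this, use the functions $e'_b$ and Lemma~\ref{lem:templates}(i) to get a template with first component $w$ and columns $\tau\nu_0$. Append $\nu$ by parts (i) and (iii) of that lemma, and insert $\sigma$ by part (ii).

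Let $r$ be a minimal idempotent of $S=\beta A^*$. Let $\mathcal Y$ be the closure in $S^E$ of $\{(\nu(a))_{a\in E}:\nu\in N^*\}$. This compact semigroup contains every constant tuple $\bar p=(p)_{a\in E}$, because $N$ contains the constant maps. The idempotent $\bar r$ is minimal in $\mathcal Y$, because it is minimal in every coordinate. Hence $\mathcal G=\bar r\mathcal Y\bar r$ is a subgroup of $(rSr)^E$.

The map $b\mapsto rbr$ extends to a homomorphism $\F(A)\to rSr$. The induced homomorphism $\F(A)^E\to(rSr)^E$ sends $N$ into $\mathcal G$. By (W2), it also sends $\iota$ into $\mathcal G$, that is, $(rar)_a\in\mathcal G$. Moreover $(r\nu_0(a)r)_a\in\mathcal G$. Let $q\in\mathcal G$ be the inverse of the product of these two elements. Then
\[r\,a\,r\,\nu_0(a)\,q_a=r\qquad\text{for all }a\in E.\]

Given a finite colouring of $H_n$, choose $C\in r$ on which the colour of $\langle\sigma\rangle$ is constant. Since $E$ is finite, we can choose first $\sigma\in C$ and then $\tau\in A^*$ such that
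\[C_a=\{\rho:\sigma a\tau\nu_0(a)\rho\in C\}\in q_a\qquad\text{for all }a\in E.\]
As $q\in\mathcal Y$, some $\nu\in N^*$ satisfies $\nu(a)\in C_a$ for all $a$. The line~\eqref{eq:line} is then monochromatic.
\end{proof}

\subsection{From lines to tails}
In the rest of this section we assume only that $\M$ is admissible and satisfies (PH). Let $\U$ be a tail from $c$. A \emph{line in $\U$} is the line of a template $(g,g')$ with $g\in C(\U)$ and $g'\in C(\U/g)$. A set $O\subseteq H_c$ is \emph{large in $\U$} if it meets $C(\V)$ for every $\V\tle\U$.

\begin{lemma}\label{lem:large}
A set $O$ that is large in $\U$ contains a line in $\U$.
\end{lemma}
\begin{proof}
We first note that, for any tail $\U$, every finite colouring of $C(\U)$ has a monochromatic line in $\U$. Colour $h\in H_c$ by the colour of $\U*h$, and let $(w,v)$ be given by (PH), with $w\in H_c(c+l)$. Put $g=\U*w$ and shift to get $\Pi_{l+1}v=v^*\Pi_{l+1}$. Then $\U*(vwa)=g'ga$, where $g'=(\U/g)*v^*$.

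Next, there is a cut $d$ of $\U$ such that every $z\in C(\U_d)$ satisfies $zp\in O$ for some path $p$ to $d$. Otherwise, choose a counterexample $z$ at the cut $c$, then one at the cut where $z$ ends, and so on. These blocks form a tail $\V\tle\U$ with $C(\V)\cap O=\emptyset$.

Colour each $z\in C(\U_d)$ by such a path $p$; there are finitely many. The first paragraph gives a template $(z,z')$ in $\U_d$ and a single path $p$ such that $zp\in O$ and $z'zep\in O$ for all $e\in E_d$. For $a\in E_c$, shifting gives $pa=a^*p$ with $a^*\in E_d$. So the line of $(zp,z')$ lies in $O$.
\end{proof}

For $g\in H_c(d-1)$, put $O_g=\{g'\in H_d:g'ga\in O\text{ for all }a\in E_c\}$.

\begin{lemma}\label{lem:step}
If $O$ is large in $\U$, then there are $g\in C(\U)\cap O$ and $\U'\tle\U/g$ such that $O_g$ is large in $\U'$.
\end{lemma}
\begin{proof}
Suppose not. We build $\V\tle\U$ block by block, keeping a remaining tail. Suppose that $v_0,\dots,v_k$ have been chosen. There are finitely many $g\in O$ of the form $v_kp$, where $p$ is a path through the earlier blocks. For each of them in turn, shrink the remaining tail in the order $\tle$ to a tail $\U'$ with $C(\U')\cap O_g=\emptyset$. Then remove the first block of the resulting tail and call it $v_{k+1}$.

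In the end, $C(\V/g)\cap O_g=\emptyset$ for every $g\in C(\V)\cap O$. But $O$ is large in $\V$, which contradicts Lemma~\ref{lem:large}.
\end{proof}

\begin{prop}\label{prop:tail}
For every tail $\U$ from $c$ and every $O\subseteq H_c$, there is $\V\tle\U$ such that $C(\V)$ is contained in $O$ or disjoint from it.
\end{prop}
\begin{proof}
We may assume that $O$ is large in $\U$. Put $O^0=O$ and $\U^0=\U$. Lemma~\ref{lem:step} gives, successively, $g_k\in C(\U^k)\cap O^k$ and $\U^{k+1}\tle\U^k/g_k$ such that $O^{k+1}=(O^k)_{g_k}$ is large in $\U^{k+1}$. Then $\V=(g_k)\tle\U$. Since $g_l\in O^l$, downward induction on $k$ gives $g_l(g_{l-1}e_{l-1})\cdots(g_ke_k)\in O^k$ for every choice of the $e_i$. Thus $C(\V)\subseteq O$.
\end{proof}

The order $\leq$ compares only ranges, so it allows more blocks below $\V$ than those in $C(\V)$. The next lemma deals with this.

\begin{lemma}\label{lem:saturate}
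Let $\V$ be a tail from $c$, and suppose that every node of $T(c)$ has a successor. There is $\W\tle\V$ such that the first block of every tail $\W'\leq\W$ from $c$ belongs to $C(\V)$.
\end{lemma}
\begin{proof}
Let $d\geq c$. For a map $t\colon T(c)\to T(d+1)$, let $I_t$ be the set of $z\in H_d$ such that $zt$ extends to a member of $H_c$. If $z\in I_t$ and $z'\in H_d$, then $z'z\in I_t$ by insertion. Also $zz'=(z')^*z\in I_t$, by shifting and insertion. So $I_t$ is a two-sided ideal of $H_d$. There are finitely many maps $t$, so some $s_d\in H_d$ belongs to every non-empty $I_t$.

Define the blocks and cuts of $\W$ recursively by $d_0=c$ and $w_k=\V_{d_k}*s_{d_k}$. Let $f\in H_c(d_{l+1}-1)$ be such that all nodes of $f[T(c+1)]$ follow $w_0,\dots,w_l$. Put $f_k=f|_{d_k}$. Since the nodes of $T(c)$ have successors, $f=w_lf_l$. It therefore suffices to show that each $f_k$ with $k\leq l$ is a path through $\V$. This is clear for $k=0$.

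Let $k<l$. On $T(c)$ we have $f_{k+1}=w_kt$, where $t(x)$ is an immediate successor of $f_k(x)$. Thus $w_k\in I_t$, and so $s=s_{d_k}\in I_t$. Say $s\in H_{d_k}(d_k+j)$. The member of $H_c$ that extends $st$ has truncation $sf_k$, so it equals $esf_k$ for some $e\in E_{d_k+j}$. We have $w_k=\Pi_{j+1}s$, with $\Pi_{j+1}$ formed from $\V_{d_k}$. Hence $f_{k+1}=(\Pi_{j+1}es)f_k$. By~\eqref{eq:path}, the first factor is a path through $\V_{d_k}$, which completes the induction.
\end{proof}

\subsection{Todorcevic's axioms}
Let $\mathcal R$ be a closed set of infinite sequences with a quasi-order $\leq$. Write $r_n(U)$ for the initial segment of $U$ of length $n$. Let $[x,U]$ be the set of $V\leq U$ that begin with $x$, and put $[n,U]=[r_n(U),U]$.

\begin{theorem}[Abstract Ellentuck theorem {\cite[Chapter 5]{Tod}}]\label{thm:tod}
Suppose that the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)},start=2]
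\item There is a quasi-order $\fin$ on initial segments in which every element has finitely many predecessors. We have $V\leq U$ if and only if each $r_n(V)$ is $\fin$ some $r_m(U)$. If $y\fin z$, then each initial segment of $y$ is $\fin$ an initial segment of $z$.
\end{enumerate}
Whenever there is a least $d$ with $x\fin r_d(U)$, called the depth of $x$ in $U$:
\begin{enumerate}[label=\textup{(A\arabic*)},start=3]
\item We have $[x,V]\neq\emptyset$ for all $V\in[d,U]$. If $V\leq U$ and $[x,V]\neq\emptyset$, then $[x,U']\subseteq[x,V]$ for some $U'\in[d,U]$.
\item For every $2$-colouring of the one-step extensions of $x$, there is $V\in[d,U]$ such that $r_{|x|+1}[x,V]$ is monochromatic.
\end{enumerate}
Then $\mathcal R$ is a \emph{topological Ramsey space}. That is, if $\mathcal X$ has the Baire property in the topology generated by the sets $[x,U]$, and $x$ has depth $d$ in $U$, then there is $V\in[d,U]$ such that $[x,V]$ is contained in $\mathcal X$ or disjoint from it. For meager $\mathcal X$, the latter can be achieved.
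\end{theorem}
Todorcevic's axiom (A1) is automatic for sequences.

\begin{prop}\label{prop:R3}
\textup{(PH)} implies \textup{(R3)}.
\end{prop}
\begin{proof}
Let $\x\fin\mathbf y$ mean that $\x\leq\mathbf y$ and that the two have the same last cut. Closedness and (A2) are immediate, since each $H_n(m)$ is finite. Let $\x$ have finite depth in $\U$, and let $c$ be its last cut.

For the first part of (A3), $\x$ followed by $\V_c$ belongs to $[\x,\V]$. For the second part, let $\U'$ consist of the blocks of $\U$ below $c$ followed by $\V_c$. Then $[\x,\U']=[\x,\V]$.

In (A4) we are given a colouring of $H_c$. If some node of $T(c)$ has no successor, then $H_c$ contains only the identity and there is nothing to prove. Otherwise, Proposition~\ref{prop:tail} gives $\V\tle\U_c$ with $C(\V)$ monochromatic. Take $\W$ from Lemma~\ref{lem:saturate}. The blocks of $\U$ below $c$, followed by $\W$, form the required fat subtree.
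\end{proof}
Propositions~\ref{prop:pigeon} and~\ref{prop:R3} prove Theorem~\ref{thm:fat}.

\section{Proof of the Ramsey theorem for shape-preserving functions}\label{sec:shape}
For $g\in\AM$, let $m(g)$ be the least $m$ such that the range of $g$ lies in $T({<}m)$. By Lemma~\ref{lem:tails}(i), there is a finite fat subtree with last cut $m(g)$ whose blocks multiply to an extension $g^+\in\M$ of $g$. This $g^+$ is the unique extension that skips no level ${\geq}\,m(g)$. By the same lemma, every extension of $g$ in $\M$ has the form $F_{\mathbf Z}\,g^+$ for a tail $\mathbf Z$ from $m(g)$.

\begin{proof}[Proof of Theorems~\ref{thm:equiv} and~\ref{thm:main}]
We have shown that (PH) implies (R3).

Assume (R3). Let $\mathcal X\subseteq\M$ be Souslin-measurable, and let $F\in\M$, $g\in\AM$ and $m=m(g)$. The map $\U\mapsto FF_\U$ is continuous from the product topology to the topology of pointwise convergence. The Baire property is preserved by the Souslin operation. Hence the preimage $\mathcal X'$ of $\mathcal X$ has the Baire property in the space of fat subtrees.

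Let $\x$ be the finite fat subtree associated with $g$ above. It has depth $m$ in the fat subtree whose blocks are all the identity. By (R3), there is $\V$ whose first $m$ blocks are the identity such that $[\x,\V]$ is contained in $\mathcal X'$ or disjoint from it. Put $G=F_\V=F_{\V_m}\in\M^m$.

Every member of $[Fg,FG]$ has the form $FGF_{\mathbf Z}g^+$. By Lemma~\ref{lem:tails}(ii), we have $GF_{\mathbf Z}=F_\W$ for some $\W\tle\V_m$. So this member is the image of $\x$ followed by $\W$, which belongs to $[\x,\V]$. This proves (R2).

Assume (R2). The colour classes of $G\mapsto G|_{T({<}n+k)}$ are clopen subsets of $\M^n$. Applying (R2) finitely many times, with $g$ the identity on $T({<}n)$, gives (R1).

Assume (R1), and identify $H_n$ with $\AM^n_1$. Given a colouring of $H_n$, let $F=F_\U$ be given by (R1) with $k=1$, where $\U$ is a tail from $n$. On $T({\leq}n)$ we have $F=u_0$ and $Fa=u_1u_0a$ for all $a\in E_n$. So the line of $(u_0,u_1)$ is monochromatic, which proves (PH).

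Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:pigeon}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ellentuck}]
(i) Consider infinite words over $\{0,\lambda_0,\lambda_1,\dots\}$ in which all the variables $\lambda_i$ occur, with first occurrences in increasing order. Such a word defines a shape-preserving function on $\{0,1\}^{<\omega}$: substitute $x_i$ for $\lambda_i$, and cut before the first $\lambda_{|x|}$. Let $\M$ be given by the words that \emph{either begin with $0$ or contain no $0$}.

This class is closed under substitution and limits, and it contains all duplications. The symbol on a skipped level is either an initial $0$ or a copy of an earlier symbol, which gives (M2).

Let $f$ send the root to the node $0$. For $G\in\M$, let $Z(G)$ be the set of positions of $0$ in its word. If $G$ and $GK$ both extend $f$, then $K$ fixes the root. Its word therefore contains no $0$, and $Z(GK)=Z(G)$. Let $\mathcal B\subseteq2^\omega$ be a Bernstein set, so that $\mathcal B$ and its complement both meet every perfect set. Then
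\[\mathcal X=\{G\in\M:G\supseteq f,\ Z(G)\in\mathcal B\}=\bigcup_{G\in\mathcal X}[f,G]\]
is Ellentuck-open.

Here $m(f)=2$. Let $G\in\M^2$. For $R\subseteq\{2,4,6,\dots\}$, let $K_R$ have zeros exactly on $\{0\}\cup R$ and distinct variables elsewhere. Then $GK_R\in[f,G]$, and the map $R\mapsto Z(GK_R)$ is continuous and injective. So $[f,G]$ meets both $\mathcal X$ and its complement. The definition of a Ramsey set thus fails for $F=\mathrm{Id}$ and $g=f$.

(ii) We apply Theorem~\ref{thm:tod}, with $r_n(F)=F|_{T({<}n)}$ and with $G\leq F$ if $G\in F\M$. Put $f\fin f'$ if $f=f'g$ for some $g\in\AM$ such that $f'$ has domain $T({<}m(g))$. Closedness and (A2) follow from (M1) and injectivity. The first part of (A3) is clear, and (A4) follows from (R2).

For the second part of (A3), let $G=FK$ and $f=Gg$. Let $k$ be the restriction of $K$ to $T({<}m(g))$. Then $m=m(k)$ is the depth of $f$ in $F$. Write $K=K'k^+$ with $K'\in\M^m$. Every member of $[f,FK']$ has the form $FK'J$, where $J$ extends $kg$. Hence $J=J'k^+g^+$ with $J'\in\M^m$. By (A), we have $J'k^+=k^+J''$ for some $J''\in\M$. So $FK'J=GJ''g^+\in[f,G]$.
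\end{proof}
The argument for (R2) would apply to the set $\mathcal X$ in (i) if its preimage were open. Hence $\U\mapsto F_\U$ need not be continuous for the two Ellentuck topologies. This is the step of~\cite[Lemma 4.1]{B} that fails.

\section{Proof of the exact criterion}\label{sec:exact}
\subsection{From linear identities to identities in free groups}
For general relations, membership in a subgroup of a power of a free group is strictly stronger than its abelian counterpart; see the predicate with a group embedding but no abelian embedding in~\cite{BG}. The difference disappears when the linear identities can be applied repeatedly.

\begin{lemma}\label{lem:group}
Let $A$ be a set, let $I$ be a finite non-empty set, and let $Y\subseteq A^I$ and $x\in A^I$. Suppose that for every finite $B\subseteq A$ there are maps $f_1,\dots,f_q\colon B\to A$ and integers $k_1,\dots,k_q$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
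\item $\sum_lk_l[f_l(b)]=[b]$ for all $b\in B$, and
\item $f_l\circ y\in Y$ for all $l$ and all $y\in(Y\cup\{x\})\cap B^I$.
\end{enumerate}
Then $x$ belongs to the subgroup $K$ of $\F(A)^I$ generated by $Y$.
\end{lemma}
\begin{proof}
Applying the hypothesis to the set of entries of $x$ gives finitely many $x^l\in Y$ and integers $n_l$ with
\begin{equation}\label{eq:x}
\sum_ln_l[x^l_i]=[x_i]\qquad\text{for all }i\in I.
\end{equation}
Below, $B$ ranges over finite subsets of $A$ that contain the entries of all the $x^l$, and hence also those of $x$. For maps $\xi_i\colon B\to\F(A)$, $i\in I$, and for $y\in B^I$, put $\xi(y)=(\xi_i(y_i))_i$.

Call a normal subgroup $M$ of $K$ \emph{attainable} if for every $B$ there is such a $\xi$ with
\[\xi(x)\in xK\qquad\text{and}\qquad\xi(y)\in M\ \text{ for all }y\in Y\cap B^I.\]
The inclusion maps show that $K$ is attainable. It suffices to show that the trivial group is attainable. Indeed, by~\eqref{eq:x} each $x_i$ equals some $x^l_i$. So if $\xi(x^l)=1$ for all $l$, then $\xi(x)=1$, and hence $x\in K$.

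Let $\mathrm{pr}_i$ be the $i$-th projection of $K$, and let $P_i$ be its kernel. For $J\subseteq I$ put
\[P_J=\prod_{j\in J}P_j,\qquad Q_J=\bigcap_{i\in I\setminus J}P_i,\]
where $Q_I=K$. Put $M_t=\bigcap_{|J|=t}P_J$ for $1\leq t\leq|I|$, and $M_{|I|+1}=K$. Since $M_1$ is trivial, it is enough to show that if $M_{t+1}$ is attainable, then so is $M_t$.

\emph{Step 1. If $M$ is attainable, then so is}
\[M'=\{h\in M:h_i\in[\mathrm{pr}_iM,\mathrm{pr}_iM]\text{ for all }i\in I\}.\]
Given $B$, take $f_l$ and $k_l$ from the hypothesis. Take $\xi$ for $M$ on the set $B\cup\bigcup_lf_l[B]$, and put
\[\xi'_i(b)=\xi_i(b)\prod_l\xi_i(f_l(b))^{-k_l}\qquad(b\in B).\]
By (b), we have $\xi'(x)\in xK$ and $\xi'(y)\in M$ for $y\in Y\cap B^I$. For such $y$, all factors of $\xi'_i(y_i)$ lie in $\mathrm{pr}_iM$. By (a), their product vanishes in the abelianization of $\mathrm{pr}_iM$. Thus $\xi'(y)\in M'$.

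\emph{Step 2. If $M=M_{t+1}$ is attainable, then so is a subgroup of $\bigcap_{|J|=t}P_JQ_J$.}
Let $s=|I|$. Applying Step 1 $s$ times gives an attainable $M^*$ with $M^*\subseteq M^{(s)}P_i$ for every $i$, where $M^{(s)}$ is the $s$-th derived subgroup.

Let $|J|=t$. In $K/P_J$, the image of $M$ is contained in the image of $P_i$ for every $i\notin J$. An iterated commutator of normal subgroups lies in their intersection. Hence the image of $M^{(s)}$ is contained in the image of $Q_J$. As $J\neq\emptyset$, we get $M^*\subseteq M^{(s)}P_J\subseteq P_JQ_J$.

\emph{Step 3. The group $M_t$ is attainable.}
Given $B$, take $\xi$ for $M^*$. For each $J$ with $|J|=t$, choose a representative in $Q_J$ for every coset of $P_J$ in $P_JQ_J$. For $y\in Y\cap B^I$, let $\sigma_J(y)$ be the representative of $\xi(y)P_J$.

If $j\in J$ and $y_j=y'_j$, then $\xi(y)^{-1}\xi(y')\in P_j$, so $\sigma_J(y)=\sigma_J(y')$. Hence for each $j\in J$ there is a map $\tau_{J,j}\colon B\to Q_J$ with $\sigma_J(y)=\tau_{J,j}(y_j)$ for all $y\in Y\cap B^I$. By~\eqref{eq:x}, in the free abelian group on the set $Q_J$,
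\[[\tau_{J,j}(x_j)]=\sum_ln_l[\tau_{J,j}(x^l_j)]=\sum_ln_l[\sigma_J(x^l)].\]
The right-hand side does not depend on $j$. So we may define $\sigma_J(x)=\tau_{J,j}(x_j)\in Q_J$, using any $j\in J$.

For $y\in(Y\cup\{x\})\cap B^I$, the $i$-th coordinate of $\sigma_J(y)$ is now a function of $y_i$: it is given by $\tau_{J,i}$ if $i\in J$, and it is trivial otherwise. Therefore, on these tuples,
\[\xi''(y)=\xi(y)\prod_{|J|=t}\sigma_J(y)^{-1}\]
is again given by coordinate maps $B\to\F(A)$; the product is taken in any fixed order. Clearly $\xi''(x)\in xK$. If $J'\neq J$ both have size $t$, choose $i\in J\setminus J'$; then $Q_{J'}\subseteq P_i\subseteq P_J$. Thus, for $y\in Y\cap B^I$, we have $\xi''(y)\equiv\xi(y)\sigma_J(y)^{-1}\equiv1$ modulo $P_J$, for every $J$ of size $t$. So $\xi''(y)\in M_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
We know that (2) implies (1), and (1) trivially implies (4) when $\Sigma$ is finite. Fix $n$ with $E=E_n\neq\emptyset$. Let $A$ be the set of letters that occur in members of $H_n$, and let $Y\subseteq A^E$ be the set of all columns of templates on level $n$.

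\emph{Each of \textup{(1)} and \textup{(4)} implies \textup{(3)}.}
Let $D=\Z[A]^E$, and let $D_0$ be the subgroup generated by $Y$. For $g\in H_n$, let $\mu(g)\in\Z[A]$ be the sum of the letters of $g$. For every template $(w,v)$,
\begin{equation}\label{eq:count}
\big(\mu(vwa)-\mu(w)\big)_{a\in E}\in\iota+D_0.
\end{equation}
Suppose that $\iota\notin D_0$. There is a homomorphism $\theta\colon D\to\mathbb R/\Z$ that vanishes on $D_0$ but not at $\iota$. Write $\theta((d_a)_a)=\sum_a\theta_a(d_a)$. Divide $\mathbb R/\Z$ into finitely many arcs of length less than $\|\theta(\iota)\|/|E|$, where $\|\cdot\|$ is the distance from $0$. Colour $g$ by the tuple of arcs containing the points $\theta_a(\mu(g))$, $a\in E$. On a monochromatic line, \eqref{eq:count} would give $\|\theta(\iota)\|<\|\theta(\iota)\|$. So (1) fails.

If $\Sigma$ is finite, then $D$ is finitely generated, so $\iota\notin D_0+qD$ for some $q$. By~\eqref{eq:count}, the colouring by $\mu(g)$ modulo $q$ has no monochromatic line. So (4) fails.

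\emph{\textup{(3)} implies \textup{(2)}.}
We verify the hypothesis of Lemma~\ref{lem:group} for $I=E$ and $x=\iota$. Let $B\subseteq A$ be finite. By concatenation, some $g\in H_n(j)$ contains every letter of $B$. By postponement, for each $b\in B$ there is $e_b\in E_j$ such that $b=\hat e_b\circ g$ on $T(n)$.

Apply (3) \emph{on level $j$} to get columns $\phi_l$ and integers $k_l$. Put
\[f_l(b)=\phi_l(e_b)\circ g|_{T(n)}.\]
Composing the identity in (3) with $g$ gives condition (a).

For (b), let $\phi_l$ be a column of the template $(w',v')$ on level $j$, and put $p=w'g\in H_n$. For $b\in B$, the word of $v'w'e_bg$ is that of $p$, followed by $b$, followed by the letters appended by $v'$. One of the appended letters is $f_l(b)$, in a position that does not depend on $b$. In particular $f_l(b)\in A$.

Now let $y\in(Y\cup\{\iota\})\cap B^E$. There is a template $(w,v)$ such that $y(a)$ is the last letter of $vwa$ for every $a$: truncate a template with column $y$, or take $w=v=\mathrm{Id}$ if $y=\iota$. By Lemma~\ref{lem:templates}(ii), there is a template $(pw,v^*)$ in which the word of $v^*pwa$ is that of $p$, followed by a word $z_a$, followed by $y(a)$. The length $d$ of $z_a$ does not depend on $a$.

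Factor $v'$ into functions skipping one level. In each factor, insert $d$ dummy levels directly after the end of $p$, and let $v''$ be the product of the resulting functions. Then $v''$ appends to the word $p\,z_a\,y(a)$ the same letters that $v'$ appends to $p\,y(a)$. Hence $f_l\circ y$ is a column of $(pw,v''v^*)$, which proves (b).

By Lemma~\ref{lem:group}, $\iota$ lies in the subgroup generated by finitely many columns. These can be collected in one template. Indeed, given templates $(w_1,v_1)$ and $(w_2,v_2)$, shift to get $w_1w_2=w_2^*w_1$. By Lemma~\ref{lem:templates}(ii), each of the two can be replaced by a template with the same columns and first component $w_1w_2$. Lemma~\ref{lem:templates}(i) then merges them.

Let $A_0$ consist of $E$ and the values of all columns of the resulting template $(w,v)$. Using Lemma~\ref{lem:templates}(ii) once more, we may assume that $w\in H_n(m)$ contains every letter of $A_0$. Each $b\in A_0$ is then produced by a factor $e\in E_i$ of $w$. Adding $m-i$ or $m+1-i$ dummy levels at the end of $e$ gives the two functions required in (W1). Thus $(w,v)$ and $A_0$ witness weak duplication on level $n$.\qed

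\section{Applications}\label{sec:app}
\subsection{Regularly branching trees}
Let $\Sigma$ be finite and non-empty. Let $\mathcal E=(\mathcal E_n)$ be a family of sets of functions $\Sigma^n\to\Sigma$ that is closed under adding a dummy variable in any position. As in~\cite[Section 6]{B}, let $\M_{\mathcal E}$ consist of the shape-preserving functions $F$ on $\Sigma^{<\omega}$ with the following property: for each skipped level $i$ there is $e\in\mathcal E_i$ such that $y_i=e(y|_i)$ for all $y$ of length greater than $i$ in the range of $F$. Unlike~\cite{B}, we do not require $\mathcal E$ to contain the projections.

The set $\M_{\mathcal E}$ is closed under limits. It is closed under composition, because a rule used by $G$ serves for $FG$ once dummy variables are added on the levels skipped by $F$. For (M2), use the rule on the last skipped level to define $F_2$, and the earlier rules to define $F_1$. So Theorem~\ref{thm:exact} applies to $\M_{\mathcal E}$.

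\subsubsection{Carlson--Simpson theorem without repeated variables}
Let $N$ be a semigroup of maps $\Sigma\to\Sigma$ that contains all constant maps. Let $\mathcal E_n$ consist of the constants and the functions $f(x_j)$ with $f\in N$ and $j<n$, and write $\M_N$ for the resulting monoid. Its members are the infinite words in which each variable $\lambda_j$ is introduced once and may afterwards appear as $f(\lambda_j)$ with $f\in N$. Axiom (M3) holds only if $N$ contains the identity map.

\begin{corollary}\label{cor:semigroup}
$\M_N$ is a Ramsey monoid if and only if the semigroup ring $\Z[N]$ has a left identity. In that case the conclusion of Proposition~\ref{prop:ellentuck}\textup{(ii)} holds as well.
\end{corollary}
\begin{proof}
On level $n$, the columns are the maps $a\mapsto f\circ a$ with $f\in N$, and the constant maps $a\mapsto b$ with $b\in E_n$. A left identity $\sum k_ff$ therefore gives condition (3) of Theorem~\ref{thm:exact} on every level.

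Conversely, $E_1$ can be identified with $N$. Condition (3) on level $1$ gives integers $k_f$ and $\gamma\in\Z[N]$ such that $g=\sum k_ffg+\gamma$ for all $g\in N$. Taking $g$ constant shows that $\gamma$ is a combination of constant maps, so $\gamma g=\gamma$ for all $g$. Hence $\sum k_ff+\gamma$ is a left identity.

For (A), let $G$ skip no level ${\geq}\,m$, and let $J\in\M_N^m$. The word of $JG$ begins with the first $m$ symbols of $G$. Each later symbol is a new variable, a constant, or $f(\lambda_j)$ with $f\in N$. Replacing those first $m$ symbols by the variables they introduce gives $J'\in\M_N$ with $JG=GJ'$.
\end{proof}

\begin{example}\label{ex:pi}
Let $\Sigma=\{0,\dots,k-1\}$ with $k\geq3$. Let $N$ consist of the constant maps $c_s$ and the maps $\pi_s$, $s\neq0$, where $\pi_s$ fixes $s$ and sends everything else to $0$. Then $\sum_{s\neq0}\pi_s-(k-2)c_0$ is a left identity of $\Z[N]$. So $\M_N$ is a topological Ramsey space, although it contains no duplication. For $k=3$ this is the example~\eqref{eq:example}.
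\end{example}

\begin{example}
The much larger semigroup $N$ of all non-surjective maps on $\Sigma$ does not give a Ramsey monoid. To see this, let $\Z[N]$ act on $\bigwedge^{k-1}\mathbb Q^\Sigma$. Each standard basis vector is fixed by a member of $N$, so a left identity would act as the identity. Let $V\subseteq\mathbb Q^\Sigma$ be the subspace of vectors with coordinate sum zero. Every $f\in N$ has rank at most $k-2$ on $V$, so it annihilates the non-zero subspace $\bigwedge^{k-1}V$.
\end{example}

\subsubsection{Milliken's theorem with restricted directions}
\begin{corollary}
Let $k\geq2$. Consider the infinite strong subtrees of $\{0,\dots,k-1\}^{<\omega}$ that use at most one non-zero direction on each skipped level. Their embeddings form a Ramsey monoid, and the conclusion of Proposition~\ref{prop:ellentuck}\textup{(ii)} holds for it.
\end{corollary}
\begin{proof}
Let $\mathcal E_n$ consist of all functions with range in $\{0,s\}$ for some $s$. The maps $a\mapsto\pi_s\circ a$ and the constant letter $0$ are columns, and
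\[\sum_{s\neq0}[\pi_s\circ a]-(k-2)[0]=[a]\qquad\text{for all }a\in E_n.\]
So Theorem~\ref{thm:exact} applies. For (A), write $JG=GJ'$ by deleting from the nodes in the range of $JG$ the positions skipped by $G$. Every level skipped by $J'$ uses the same directions as a level skipped by $JG$, so $J'\in\M_{\mathcal E}$.
\end{proof}

\subsection{The role of dummy levels}\label{sec:sharp}
\begin{example}[Condition (3) alone does not suffice]
On the binary tree, consider infinite words in which constants occur only before $\lambda_0$, and every symbol between the first $\lambda_j$ and the first $\lambda_{j+1}$ is $\lambda_j$ or $1-\lambda_j$. They form a closed monoid. Axiom (M2) holds because every symbol on a skipped level other than $0$ repeats or negates its predecessor. On every level, $\iota$ is a column, so (3) holds. However, for every template on level $0$, the words $vw0$ and $vw1$ end in different characters. Thus (PH) fails.
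\end{example}

\begin{example}[Weak duplication is not always necessary]
On the binary tree, let $\M$ consist of the shape-preserving functions such that, on each skipped level, at most one node below the range continues with the character $1$. This monoid is admissible. The set $E=E_n$ consists of the zero letter $o$ and the indicator functions $\delta_x$, $x\in T(n)$, and $H_n$ is the free monoid $E^*$. Condition (W1) fails for $b=\delta_x$, because the nodes $wa(x)$, $a\in E$, take two different values.

Nevertheless, (PH) holds. For $x\in T(n)$, let $(\phi_x(a),\psi_x(a))$ be $(\delta_x,o)$ if $a=\delta_x$, and $(o,\delta_x)$ otherwise. Let $N$ consist of all $\phi_x$, all $\psi_x$ and the constant map $o$. For $\nu\in N^*$, the characters of $a\nu(a)$ at $x$ depend only on $a(x)$. Hence $\{\sigma\}\cup\{\sigma a\nu(a):a\in E\}$ is a line for every $\sigma\in E^*$.

Define $\mathcal Y$ from $N$ as in Proposition~\ref{prop:pigeon}, and let $S_0=\{p\in\beta E^*:\bar p\in\mathcal Y\}$. This compact semigroup contains $\beta\{o\}^*$. Let $z$ be a minimal idempotent of $\beta\{o\}^*$, and let $h$ be the inverse of $zoz$ in the group $z(\beta\{o\}^*)z$. Every coordinate of $\bar z\phi_x\bar h\psi_x\bar z$ equals $z\delta_xz$. So $zbz\in S_0$ for all $b\in E$.

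Choose a minimal idempotent $r\leq z$ of $S_0$. The semigroup $\mathcal Y\cap S_0^E$ contains $\bar z\phi\bar z$ for all $\phi\in N$. Hence the group $\bar r(\mathcal Y\cap S_0^E)\bar r$ contains all $\bar r\phi\bar r$. Since $\iota=o\prod_x(o^{-1}\phi_x)$ in $\F(E)^E$, this group contains $(rar)_a$ and its inverse $q\in\mathcal Y$. Thus $raq_a=r$ for all $a\in E$, and we obtain a monochromatic line as in Proposition~\ref{prop:pigeon}. By Theorem~\ref{thm:equiv}, $\M$ is a Ramsey monoid.
\end{example}

\end{document}
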